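\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}
\DeclareMathOperator{\supp}{supp}
\newcommand{\1}{\mathbf 1}

\title{A short proof of the $H^1$ boundedness of the Riesz transform on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
On a doubling graph with sub-Gaussian type estimates, Feneuil constructed Hardy spaces of functions and of $1$-forms such that the Riesz transform maps the first isomorphically onto the second, and such that the first interpolates with $L^2$. We give an elementary proof of this theorem. It rests on two short lemmas about functions whose support has finite measure, and it uses no kernel estimate, covering lemma, quadratic functional or tent space. Only doubling at scale one is needed. An appendix, not used in the proof, shows that our spaces coincide with Feneuil's in his setting.
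\end{abstract}

\tableofcontents

\bigskip

Functions are real valued. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the functions, points and scales involved, and $a\simeq b$ if also $b\lesssim a$. Inclusions between Banach spaces are understood to be continuous.

\section{Introduction and statement of the results}

\subsection{Introduction}

On $\mathbb R^n$, the Riesz transforms are bounded on $L^p$ for $1<p<\infty$ \cite{Ste70} and on the Hardy space $H^1$ \cite{FS72}. For $1<p<2$, the $L^p$ bound was carried over to doubling manifolds with Gaussian heat kernel estimates in \cite{CD99}, and to the corresponding graphs in \cite{Rus00}. Hardy spaces of functions and forms adapted to the Riesz transform were built in these two settings in \cite{AMR08} and \cite{Fen16}.

Gaussian estimates fail on fractal graphs. For a class of graphs that includes the usual fractal examples, Feneuil \cite{Fen15} found Hardy spaces on which the Riesz transform is bounded and which are large enough to give $L^p$ bounds by interpolation. His proof combines off-diagonal estimates for the gradient, Lusin functionals, tent spaces, molecular decompositions and an interpolation theorem of Bernicot and Zhao \cite{BZ08}. A more direct route to the $L^p$ bound is taken in \cite{CCFR17}, and an $H^1$--$L^1$ bound on manifolds is proved in \cite{Che16}. Both still go through estimates on the gradient of the heat kernel.

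The $L^p$ theory has recently become much simpler. Ouyang, Spector and Stockdale \cite{OSS26} used an obstacle problem to write a function on $\mathbb R^n$ as $g+\Delta^{1/2}u$, with $g$ bounded and $u$ supported in a set of small measure. The weak type $(1,1)$ follows, because the Riesz transform of $\Delta^{1/2}u$ is the local expression $du$. Chen, Jiang, Li and Li \cite{CJLL26} extended the method to all complete manifolds. The closest work to ours is that of Wang \cite{Wan26}, who treats graphs that are doubling at scale one. He writes $\Delta^{1/2}=I-Q$ with $Q$ Markovian, solves the obstacle problem for $\Delta^{1/2}+\kappa I$ by a fixed point theorem, and lets $\kappa\to0$ in the resulting bound. These weak type and $L^p$ estimates do not contain the statements of \cite{Fen15} on Hardy spaces.

We borrow the form of the decomposition from \cite{OSS26} and the use of $Q$ from \cite{Wan26}, and we add two observations.
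\begin{itemize}
\item The obstacle problem need not be solved. It is enough to perform finitely many steps of the filling scheme of Chacon and Ornstein \cite{CO60}, that is, of the toppling rule of the divisible sandpile \cite{LP09}. (The link with sandpiles is already noted in \cite{OSS26}.) This removes the fixed point, the shift $\kappa$ and the limit in $\kappa$.
\item The functions $\Delta^{1/2}u$ can serve as the atoms of a Hardy space. They are modelled on Hardy--Sobolev atoms \cite{Str90,BB10}, with arbitrary sets of finite measure in place of balls. Their $L^1$ bound takes one line, and interpolation comes from comparing the decompositions at consecutive dyadic heights.
\end{itemize}

\subsection{Main result}

Let $\Gamma$ be an infinite, connected, locally finite weighted graph, with measure $m$, graph distance $\delta$, Markov kernels $p_k$ and Laplacian $\Delta$. The definitions are recalled in Section \ref{Setting}.

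\begin{defi}
Given a bounded function $\beta\ge1$ on $\Gamma^2$, put $\rho=\delta^\beta$, $B(x,r)=\{y:\rho(x,y)<r\}$ and $V(x,r)=m(B(x,r))$. We consider the conditions
\begin{gather}
V(x,2r)\lesssim V(x,r)\qquad \forall x\in\Gamma,\ r>0, \tag{D$_\beta$}\label{D}\\
p_{k-1}(x,y)\le \frac{C_N}{V(x,k)}\Big(1+\frac{\rho(x,y)}k\Big)^{-N}\qquad \forall x,y\in\Gamma,\ k,N\ge1, \tag{UE$_\beta$}\label{UE}
\end{gather}
and the local doubling condition: for some constant $K$,
\begin{equation}
m(\{y:\delta(x,y)\le1\})\le K\,m(x)\qquad\forall x\in\Gamma. \tag{LD}\label{LD}
\end{equation}
\end{defi}

Condition \eqref{LD} is exactly the case $r=1$ of \eqref{D}. We prove the following.

\begin{theo}\label{Main}
Assume \eqref{LD}. There are Banach spaces $H^1(\Gamma)\subset L^1(\Gamma)$ and $H^1(T_\Gamma)\subset L^1(T_\Gamma)$ with the following properties.
\begin{enumerate}
\item The Riesz transform $d\Delta^{-1/2}$ is an isometric isomorphism from $H^1(\Gamma)$ onto $H^1(T_\Gamma)$.
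\item Let $T$ be a linear or sublinear operator, bounded on $L^2(\Gamma)$, such that $\|Tf\|_1\lesssim\|f\|_{H^1}$ for $f\in H^1(\Gamma)\cap L^2(\Gamma)$. Then, for every $p\in(1,2)$, one has $\|Tf\|_p\lesssim\|f\|_p$ for $f\in L^p(\Gamma)\cap L^2(\Gamma)$.
\end{enumerate}
In particular, $\nabla\Delta^{-1/2}$ is bounded on $L^p(\Gamma)$ for $1<p<2$.
\end{theo}

\begin{rmk}
The main theorem of \cite[Section 1.2]{Fen15} is this statement under the stronger assumptions \eqref{D} and \eqref{UE}, with an equivalence of norms in (1) and for linear $T$ in (2). Its proof there also uses the condition
\begin{equation}
\inf_{x\in\Gamma}p_1(x,x)m(x)>0, \tag{LB}\label{LB}
\end{equation}
which we do not need. The analogue for manifolds, outlined in an appendix of \cite{Fen15}, is not discussed here.
\end{rmk}

Section \ref{Tools} fixes the notation and Section \ref{Estimates} contains the two lemmas. The Hardy spaces are defined in Section \ref{Hardy}, and Theorem \ref{Main} is proved in Section \ref{Proof}. Apart from elementary measure theory, these sections use only the spectral theorem and the Marcinkiewicz theorem. Appendix \ref{Equality} identifies our spaces with those of \cite{Fen15}.

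\section{Notations and tools}\label{Tools}

\subsection{The discrete setting}\label{Setting}

The graph is given by a symmetric weight $\mu_{xy}\ge0$, and $x\sim y$ means $\mu_{xy}>0$. Loops are allowed. We set
\[
m(x)=\sum_y\mu_{xy},\qquad Pf(x)=\frac1{m(x)}\sum_y\mu_{xy}f(y),\qquad \Delta=I-P .
\]
We write $\int_Ef=\sum_{x\in E}f(x)m(x)$, and $L^p=L^p(\Gamma)$ refers to the measure $m$. The kernels $p_k$ are defined by $P^kf(x)=\int p_k(x,\cdot)f$. The operator $P$ preserves positivity and integrals, is a contraction on every $L^p$, and is self-adjoint on $L^2$.

A $1$-form is an antisymmetric function $F$ on $T_\Gamma=\{(x,y):x\sim y\}$. Put
\[
|F|(x)=\Big(\frac1{2m(x)}\sum_{y\sim x}\mu_{xy}F(x,y)^2\Big)^{1/2},\qquad
d^*F(x)=\frac1{m(x)}\sum_{y\sim x}\mu_{xy}F(x,y).
\]
The norm of $F$ in $L^p(T_\Gamma)$ is the norm of $|F|$ in $L^p(\Gamma)$. For functions and for forms, convergence in $L^p$ implies pointwise convergence. With $du(x,y)=u(x)-u(y)$ and $\nabla u=|du|$, we have $d^*d=\Delta$. We abbreviate $A=\Delta^{1/2}$, so that
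\begin{equation}\label{energy}
\|du\|_2^2=\int u\,\Delta u=\|Au\|_2^2\qquad\forall u\in L^2 .
\end{equation}
Hence the kernel of $A$ in $L^2$ consists of the constants if $m(\Gamma)<\infty$, and is trivial otherwise. The Riesz transform $R=d\Delta^{-1/2}$ is the linear contraction $L^2(\Gamma)\to L^2(T_\Gamma)$ which vanishes on this kernel and satisfies
\[
RAu=du\qquad\forall u\in L^2 .
\]
Assumption \eqref{LD} will be used only through its consequence
\begin{equation}\label{local}
m(\supp\nabla u)\le K\,m(\supp u).
\end{equation}

An operator $T$ is sublinear if $|T(f+g)|\le|Tf|+|Tg|$ and $|T(tf)|=|t|\,|Tf|$. We use the Marcinkiewicz theorem \cite{Ste70} in the following form. If $1\le q<p<2$ and a sublinear operator is of weak types $(q,q)$ and $(2,2)$ on finitely supported functions, then it is of strong type $(p,p)$ on these functions.

\subsection{The square root of the Laplacian}

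The binomial series reads $\sqrt{1-z}=1-\sum_{l\ge1}c_lz^l$ on $[-1,1]$, with $c_l>0$ and $\sum c_l=1$. Therefore
\[
A=I-Q,\qquad Q=\sum_{l\ge1}c_lP^l .
\]
Like $P$, the operator $Q$ preserves positivity and integrals and is a contraction on every $L^p$. In particular, $A$ is bounded on $L^1$ and $\int Au=0$ for $u\in L^1$. Since $\Gamma$ is connected, the kernel $\sum_l c_lp_l(x,y)$ of $Q$ is strictly positive.

On $L^2$, the spectrum of $Q$ lies in $[1-\sqrt2,1]\subset(-1,1]$. By the spectral theorem, $Q^n$ converges strongly to the orthogonal projection onto $\ker A$. Thus
\begin{equation}\label{limit}
\lim_{n\to\infty}\|Q^ng\|_2=m(\Gamma)^{-1/2}\int g\qquad\text{for } 0\le g\in L^1\cap L^2,
\end{equation}
where the right-hand side is $0$ if $m(\Gamma)=\infty$.

\section{Estimates for functions with small support}\label{Estimates}

Let $\mathcal D$ be the space of functions $u\in L^2$ such that $m(\supp u)<\infty$. Such functions belong to $L^1$. For $u\in\mathcal D$, set
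\[
[u]=m(\supp u)^{1/2}\|du\|_2=m(\supp u)^{1/2}\|Au\|_2 .
\]

\subsection{$L^1$ estimates}

Although $A$ is not local, at least half of the mass of $|Au|$ lies on the support of $u$. This is a form of Kato's inequality, and it replaces all off-diagonal estimates.

\begin{lem}\label{L1}
If $u\in\mathcal D$, then $\|du\|_1\le\sqrt K\,[u]$ and $\|Au\|_1\le2[u]$.
\end{lem}

\begin{proof}
The first bound follows from \eqref{local} and the Cauchy--Schwarz inequality. For the second, let $\Omega=\supp u$. We have $Au=-Qu$ outside $\Omega$, and $\int Q|u|=\int_\Omega|u|$. Together with $|Qu|\le Q|u|$, this gives
\begin{equation}\label{Kato}
\int_{\Omega^c}|Au|\le\int_{\Omega^c}Q|u|=\int_\Omega\big(|u|-Q|u|\big)\le\int_\Omega|Au|\le[u].
\end{equation}
So each of $\Omega$ and $\Omega^c$ contributes at most $[u]$ to $\|Au\|_1$.
\end{proof}

\subsection{Approximation by the filling scheme}

\begin{lem}\label{Fill}
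Let $1\le p<2$, let $0\le f\in L^2$ with $\|f\|_p=1$, and let $\lambda>0$ satisfy $\lambda^{-p}<m(\Gamma)$. There is $u\in\mathcal D$ such that
\[
m(\supp u)\le\lambda^{-p}\qquad\text{and}\qquad\|f-Au\|_2\le3\lambda^{1-p/2}.
\]
If $f\le\lambda$, one can take $u=0$.
\end{lem}

\begin{proof}
Let $g_0=f\1_{\{f>\lambda\}}$, so that $\int g_0\le\lambda^{1-p}$ and $\|f-g_0\|_2^2\le\lambda^{2-p}$. At each step, we redistribute by $Q$ whatever exceeds the height $\lambda$:
\[
w_n=(g_n-\lambda)_+,\qquad g_{n+1}=g_n-Aw_n=\min(g_n,\lambda)+Qw_n .
\]
These functions are nonnegative and belong to $L^1\cap L^2$. The recursion shows that
\[
\int g_{n+1}=\int g_n,\qquad \{g_n\ge\lambda\}\subset\{g_{n+1}\ge\lambda\},\qquad w_{n+1}\le Qw_n .
\]
In particular $w_n\le Q^ng_0$. Since $m(\Gamma)^{-1/2}\int g_0<\lambda^{1-p/2}$, by \eqref{limit} we can fix $n\ge1$ such that $\|w_n\|_2\le\lambda^{1-p/2}$.

Let $u=w_0+\dots+w_{n-1}$, which is zero if $f\le\lambda$. Its support lies in $\{g_n\ge\lambda\}$, a set of measure at most $\lambda^{-1}\int g_n\le\lambda^{-p}$. Finally $Au=g_0-g_n$, so
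\[
f-Au=(f-g_0)+\min(g_n,\lambda)+w_n .
\]
As $\|\min(g_n,\lambda)\|_2^2\le\lambda\int g_n\le\lambda^{2-p}$, each of the three terms has $L^2$ norm at most $\lambda^{1-p/2}$.
\end{proof}

The case $p=1$ gives the weak type estimate of \cite{Wan26}, with a larger constant, by the argument of \cite{OSS26}. We use it to define $R$ on $L^1$.

\begin{cor}\label{Ext}
The restriction of $R$ to $L^1\cap L^2$ has a unique linear extension to $L^1$ such that
\begin{equation}\label{point}
m(x)\,|Rf|(x)\le(K+9)\|f\|_1\qquad\forall f\in L^1,\ x\in\Gamma .
\end{equation}
\end{cor}

\begin{proof}
Let $0\le f\in L^2$ with $\|f\|_1=1$. We claim that $m(\{|Rf|>\lambda\})\le(K+9)/\lambda$ for all $\lambda>0$. This is trivial if $\lambda^{-1}\ge m(\Gamma)$. Otherwise take $u$ from Lemma \ref{Fill} with $p=1$. Since $Rf=du+R(f-Au)$,
\[
m(\{|Rf|>\lambda\})\le m(\supp\nabla u)+\lambda^{-2}\|f-Au\|_2^2\le\frac{K+9}\lambda .
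\]
Letting $\lambda$ increase to $|Rf|(x)$ gives \eqref{point} for this $f$. By homogeneity and $f=f_+-f_-$, the bound \eqref{point} holds on $L^1\cap L^2$, which is dense in $L^1$.
\end{proof}

\section{Definition of Hardy spaces}\label{Hardy}

\begin{defi}
The spaces $H^1(\Gamma)$ and $H^1(T_\Gamma)$ consist respectively of the sums
\[
f=\sum_{i\ge0}Au_i\qquad\text{and}\qquad F=\sum_{i\ge0}du_i,\qquad\text{where } u_i\in\mathcal D,\quad\sum_{i\ge0}[u_i]<\infty .
\]
In both cases, the norm is the infimum of $\sum[u_i]$ over all such representations.
\end{defi}

\begin{prop}\label{Banach}
The spaces $H^1(\Gamma)$ and $H^1(T_\Gamma)$ are Banach spaces, continuously included in $L^1(\Gamma)$ and $L^1(T_\Gamma)$ respectively.
\end{prop}

\begin{proof}
By Lemma \ref{L1}, the series converge absolutely in $L^1$, and $\|f\|_1\le2\|f\|_{H^1}$, $\|F\|_1\le\sqrt K\|F\|_{H^1}$. Suppose that $\sum_j\|f_j\|_{H^1}<\infty$. Then $\sum_j f_j$ converges in $L^1$, and merging almost optimal representations of the $f_j$ gives $\|\sum_{j\ge n}f_j\|_{H^1}\le\sum_{j\ge n}\|f_j\|_{H^1}$ for every $n$. This proves the triangle inequality and the convergence in $H^1(\Gamma)$ of absolutely convergent series, hence completeness. The same argument applies to forms.
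\end{proof}

\section{Proof of Theorem \ref{Main}}\label{Proof}

In view of Proposition \ref{Banach}, it remains to check (1), (2) and the last assertion.

\medskip\noindent\emph{Proof of (1).}
Let $f=\sum Au_i$ with $\sum[u_i]<\infty$. The series converges in $L^1$, so \eqref{point} gives
\[
Rf=\sum RAu_i=\sum du_i .
\]
Thus $R$ maps $H^1(\Gamma)$ onto $H^1(T_\Gamma)$.

Suppose that $Rf=0$. Then $Af=\sum\Delta u_i=d^*\sum du_i=0$, that is, $f=Qf$. Moreover $\int f=\sum\int Au_i=0$. If $f$ were not zero, it would take both signs. As $Q$ has a strictly positive kernel, we would get $|f|=|Qf|<Q|f|$ everywhere, contradicting $\int Q|f|=\int|f|$. So $R$ is injective on $H^1(\Gamma)$.

Consequently, a sequence $(u_i)$ represents $f$ if and only if it represents $Rf$, and $\|Rf\|_{H^1}=\|f\|_{H^1}$.

\medskip\noindent\emph{Proof of (2).}
We use the telescoping argument which relates approximation to interpolation (compare \cite[Chapter 7]{BL76}). Let $1<p<2$, and let $f\ge0$ be finitely supported with $\|f\|_p=1$. We claim that
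\begin{equation}\label{weak}
m(\{|Tf|>2\lambda\})\lesssim\lambda^{-p}\qquad\forall\lambda>0 .
\end{equation}
We may assume that $\lambda^{-p}<m(\Gamma)$. For $j\ge0$, let $u_j$ be given by Lemma \ref{Fill} at height $2^j\lambda$. Since $f$ is bounded, we can take $u_j=0$ for large $j$. We have
\[
m(\supp(u_j-u_{j+1}))\le2(2^j\lambda)^{-p},\qquad \|Au_j-Au_{j+1}\|_2\le9(2^j\lambda)^{1-p/2},
\]
and therefore, since $p>1$,
\[
\|Au_0\|_{H^1}\le\sum_{j\ge0}[u_j-u_{j+1}]\lesssim\sum_{j\ge0}(2^j\lambda)^{1-p}\lesssim\lambda^{1-p}.
\]
The two assumptions on $T$ now give
\[
m(\{|Tf|>2\lambda\})\le\frac{\|TAu_0\|_1}{\lambda}+\frac{\|T(f-Au_0)\|_2^2}{\lambda^2}
\lesssim\frac{\lambda^{1-p}}{\lambda}+\frac{\lambda^{2-p}}{\lambda^2},
\]
which is \eqref{weak}.

By homogeneity and $f=f_+-f_-$, the operator $T$ is of weak type $(p,p)$ on finitely supported functions, for every $p\in(1,2)$. By the Marcinkiewicz theorem, it is of strong type $(p,p)$ on these functions, for every $p\in(1,2)$. For general $f\in L^p\cap L^2$, let $f_n$ be the restrictions of $f$ to finite sets increasing to $\Gamma$. Then $T(f-f_n)\to0$ in $L^2$, so $|Tf|\le\liminf|Tf_n|$ pointwise. Fatou's lemma yields $\|Tf\|_p\lesssim\|f\|_p$.

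\medskip\noindent\emph{The Riesz transform on $L^p$.}
The sublinear operator $\nabla\Delta^{-1/2}f=|Rf|$ is bounded on $L^2$. By (1), it satisfies $\|Rf\|_1\le\sqrt K\|Rf\|_{H^1}=\sqrt K\|f\|_{H^1}$. So (2) applies to it, and $R$ extends by density to a bounded operator from $L^p(\Gamma)$ to $L^p(T_\Gamma)$. \qed

\appendix

\section{Equality with the molecular and quadratic Hardy spaces}\label{Equality}

The proof of Theorem \ref{Main} is complete. This appendix only compares our spaces with those of \cite{Fen15}, and it is the only place where results of that paper are used.

\subsection{Statement}

We adopt the setting of \cite{Fen15}: the conditions \eqref{LB}, \eqref{D} and \eqref{UE} hold, and $\rho$ is a quasidistance, so that it is symmetric and $\rho(x,y)\le C_\rho(\rho(x,z)+\rho(z,y))$. We quote two facts.

First, $k|p_k-p_{k-1}|$ obeys the same bound as $p_{k-1}$ in \eqref{UE} (\cite[Section 2.3]{Fen15}, after \cite{Dun06}). Taking $N$ large and using \eqref{D}, we get
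\begin{equation}\label{kernel}
\frac{p_{k-1}(z,y)}k+|p_k(z,y)-p_{k-1}(z,y)|\lesssim\frac1{t\,V(z,t)},\qquad\text{where } t=k+\rho(z,y).
\end{equation}

Second, fix $\epsilon>0$. A molecule is a function $k\Delta(I+k\Delta)^{-1}b$, where $k\ge1$ is an integer and, for some $x\in\Gamma$,
\[
\|b\|_{L^2(C_j)}\le2^{-j\epsilon}V(x,2^jk)^{-1/2}\qquad\forall j\ge0 .
\]
Here $C_0=B(x,ck)$ and $C_j=B(x,c2^jk)\setminus B(x,c2^{j-1}k)$ for $j\geq 1$, with a fixed constant $c\ge1$. The $\ell^1$ combinations of molecules, with the usual infimum norm, form a Banach space $H^1_{mol}\subset L^1$. This is the Hardy space of functions of \cite{Fen15}. Put
\[
Sf(x)=\Big(\sum_{k\ge1}\frac1{V(x,k)}\int_{B(x,k)}|AP^{k-1}f|^2\Big)^{1/2}.
\]
By \cite[Section 4]{Fen15}, a function $f\in L^2$ lies in $H^1_{mol}$ if and only if $Sf\in L^1$, and then $\|f\|_{H^1_{mol}}\simeq\|Sf\|_1$. The Hardy space of forms of that paper is the completion in $L^1(T_\Gamma)$ of $R(H^1_{mol}\cap L^2)$, for the norm transported by $R$.

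\begin{prop}\label{Same}
In this setting, $H^1(\Gamma)$ and $H^1(T_\Gamma)$ coincide with the Hardy spaces of \cite{Fen15}, with equivalent norms.
\end{prop}

Since $H^1(\Gamma)\cap L^2$ is dense in $H^1(\Gamma)$, Theorem \ref{Main}(1) reduces the statement on forms to the one on functions. Both $H^1(\Gamma)$ and $H^1_{mol}$ are complete and continuously included in $L^1$. It is therefore enough to show that molecules are uniformly bounded in $H^1(\Gamma)$, and that $\|SAu\|_1\lesssim[u]$ for $u\in\mathcal D$.

\subsection{$H^1_{mol}\subset H^1(\Gamma)$}

Split $b$ according to the annuli $C_j$ and to its sign. It then suffices to prove $\|a\|_{H^1}\lesssim1$ for $a=k\Delta(I+k\Delta)^{-1}b$, where $b\ge0$ is supported in a ball $B(x,r)$ with $r\ge k$, and $\|b\|_2\le V(x,r)^{-1/2}$. Note that $\|b\|_1\le1$ and $\|a\|_2\le V(x,r)^{-1/2}$.

Let $\phi(z)=k/(1+k(1-z))$ and $\sqrt{1-z}\,\phi(z)=\sum_{n\ge0}\psi_nz^n$. The Taylor coefficients of $\phi$ have $\ell^1$ norm $k$, and those of $(1-z)\phi=1-\phi/k$ have $\ell^1$ norm at most $2$. So those of $(1-z^l)\phi$ have $\ell^1$ norm at most $2\min(k,l)$. Since $\sqrt{1-z}=\sum c_l(1-z^l)$ and $c_l\simeq l^{-3/2}$, we obtain
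\[
\sum_{n\ge0}|\psi_n|\lesssim\sqrt k,\qquad a=A\sum_{n\ge0}\psi_nv_n,\qquad\text{where } v_n=P^nb .
\]

Let $s\ge r$. A point outside $B(x,2C_\rho s)$ is at $\rho$-distance at least $s$ from $\supp b$. By \eqref{kernel} and \eqref{D}, at such a point $v_n\le\theta_n:=C(n+1)/(sV(x,s))$. Hence
\[
u_s=\sum_{n\ge0}\psi_n(v_n-\theta_n)_+
\]
is supported in $B(x,2C_\rho s)$. Summing \eqref{kernel} over dyadic annuli gives $\|\Delta v_n\|_1\lesssim1/(n+1)$. The map $\min(\cdot,\theta_n)$ is nondecreasing and $1$-Lipschitz, so comparing edge by edge gives the standard truncation estimate
\[
\|d\min(v_n,\theta_n)\|_2^2\le\int\min(v_n,\theta_n)\,\Delta v_n\le\theta_n\|\Delta v_n\|_1\lesssim\frac1{sV(x,s)} .
\]
By \eqref{energy}, it follows that $\|a-Au_s\|_2\lesssim(k/s)^{1/2}V(x,s)^{-1/2}$. Thus $[u_r]\lesssim1$ and $[u_{2s}-u_s]\lesssim(k/s)^{1/2}$. The representation
\[
a=Au_r+\sum_{j\ge0}A(u_{2^{j+1}r}-u_{2^jr})
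\]
then shows that $\|a\|_{H^1}\lesssim1$.

\subsection{$H^1(\Gamma)\subset H^1_{mol}$}

Let $u\in\mathcal D$ and $\Omega=\supp u$. Let $\mathcal M$ be the centered Hardy--Littlewood maximal operator for $\rho$, and let $\Omega^*=\{\mathcal M\1_\Omega>\eta\}\supset\Omega$, where the constant $\eta\in(0,1)$ is chosen below. The weak type $(1,1)$ of $\mathcal M$ gives $m(\Omega^*)\lesssim m(\Omega)$. Condition \eqref{LB} keeps $-1$ out of the spectrum of $P$, so
\[
\|Sf\|_2^2\lesssim\sum_{k\ge1}\|AP^{k-1}f\|_2^2\le\|(I+P)^{-1/2}f\|_2^2\lesssim\|f\|_2^2 .
\]
By the Cauchy--Schwarz inequality, $\int_{\Omega^*}SAu\lesssim[u]$. We may therefore assume $\Omega^*\ne\Gamma$.

For $z\in\Omega$, let $z^*$ be a point of $\Gamma\setminus\Omega^*$ closest to $z$, and let $r(z)=\rho(z,z^*)\ge1$. If $l\ge r(z)$, then \eqref{kernel} and \eqref{D} give
\[
P^l\1_\Omega(z)\lesssim\sum_{j\ge0}2^{-j}\,\frac{m(\Omega\cap B(z,2^jl))}{V(z,2^jl)}\lesssim\mathcal M\1_\Omega(z^*)\le\eta,
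\]
with constants independent of $\eta$. Choose $\eta$ so that this forces $P^l\1_\Omega(z)\le\frac12$. Then $Q\1_{\Omega^c}(z)\ge\frac12\sum_{l\ge r(z)}c_l\gtrsim r(z)^{-1/2}$. By the symmetry of $Q$ and \eqref{Kato},
\begin{equation}\label{HardyIneq}
\int_\Omega|u|\,r^{-1/2}\lesssim\int|u|\,Q\1_{\Omega^c}=\int_{\Omega^c}Q|u|\le[u].
\end{equation}

Now let $e_z=\1_{\{z\}}/m(z)$, so that $AP^{k-1}Ae_z=p_{k-1}(z,\cdot)-p_k(z,\cdot)$. Let $x\ne z$ and $t=\rho(z,x)$. For $y\in B(x,k)$ we have $k+\rho(z,y)\gtrsim k+t$, so \eqref{kernel} yields
\[
SAe_z(x)\lesssim\frac1{V(z,t)}\Big(\sum_{k\ge1}\frac1{(k+t)^2}\Big)^{1/2}\le\frac1{\sqrt t\,V(z,t)} .
\]
Summing over dyadic annuli gives $\int_{\Gamma\setminus\Omega^*}SAe_z\lesssim r(z)^{-1/2}$ for $z\in\Omega$. Since $u=\sum_{z\in\Omega}u(z)m(z)e_z$, Minkowski's inequality and \eqref{HardyIneq} give $\int_{\Gamma\setminus\Omega^*}SAu\lesssim[u]$. Hence $\|SAu\|_1\lesssim[u]$, and Proposition \ref{Same} is proved. \qed

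\end{document}
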